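\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\ko}{\mathcal O}
\newcommand{\pol}{\underline d}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{On polarization types of Lagrangian fibered symplectic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the polarization types of Lagrangian fibrations over $\IP^2$, without multiple fibers in codimension one, on possibly singular primitive symplectic fourfolds with $b_2\ge5$. The type $(1,d)$ occurs if and only if $d\le9$ or $d=12$. Further, the type is principal as soon as $b_2\ge17$, and this bound is optimal.
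\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The general fiber of a Lagrangian fibration $f\colon X\to B$ carries a distinguished primitive polarization. B.~Wieneck \cite{Wie16} proved that its type $\pol(f)$ is a deformation invariant of $f$, and that it is principal if $X$ is of K3$^{[n]}$--type. The types have since been computed for the other known irreducible holomorphic symplectic manifolds \cite{Wie18,MR21,MO22}. These computations start from a known deformation class of $X$.

Less is known about which types can occur at all. For smooth fourfolds with good singular fibers and $\pol(f)=(1,d)$, J.~Sawon \cite{Saw08} showed $d\le1036$. Recently J.~Fu, S.~Wang and Z.~Zheng \cite{FWZ26} proved that smooth fourfolds with $b_2=23$ are of K3$^{[2]}$--type. A note in their paper reports that a classification of all smooth fourfolds with $b_2\ge5$ has been claimed. It would leave only the types $(1,1)$ and $(1,3)$ in the smooth case.

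For singular symplectic varieties there are many more deformation classes, Guan's restrictions on the Betti numbers are no longer available, and new types appear, for instance $(1,2)$ in \cite{MT07}. The boundedness theorem of \cite{EFGMS25} gives finiteness but no list. We find the list in dimension four, without assuming anything on the singularities or the deformation class of $X$.

\begin{theo}\label{main}
Let $f\colon X\to\IP^2$ be a Lagrangian fibration without multiple fibers in codimension one on a projective primitive symplectic fourfold with $b_2(X)\ge5$. Write $\pol(f)=(1,d)$. Then the following holds.
\begin{enumerate}
\item \emph{Theorem \ref{list}.} We have $d\in\{1,2,3,4,5,6,7,8,9,12\}$.
\item \emph{Theorem \ref{principal}.} If $b_2(X)\ge17$, then $\pol(f)$ is principal.
\item \emph{Theorem \ref{exist}.} Both statements are optimal. Each of the ten values occurs, and $d=2$ occurs with $b_2(X)=16$.
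\end{enumerate}
\end{theo}

In dimension four, part (ii) contains Wieneck's theorem. It replaces his assumption on the deformation type by an inequality for one Betti number, and it allows singularities. For smooth $X$ the base is always $\IP^2$ \cite{HX22} and there are no multiple fibers in codimension one \cite{KOS26,KV26}. For singular $X$ these are genuine assumptions. We do not treat other bases, multiple fibers, the case $b_2=4$ or higher dimensions.

The proof compares two bounds for the ramification of $f$ along a general line in $\IP^2$. The lower bound comes from cohomology and the upper bound from a cusp form. In the principal case such a comparison, with Igusa's form $\chi_{10}$, is made in \cite{FWZ26}, following work of Thier. We use paramodular forms of small weight instead. V.~Gritsenko \cite{Gri94} introduced these to show that most moduli spaces of $(1,d)$--polarized abelian surfaces are not uniruled.

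Section \ref{sec2} defines the polarization type for singular varieties and reduces to a very general fibration. Section \ref{sec3} contains the upper bound. In section \ref{sec4} we prove the lower bound and show that, in case of equality, the fibers are isogenous to Jacobians of curves on a K3 double plane. This is an analogue up to isogeny of a theorem of D.~Markushevich \cite{Mar96}. In section \ref{sec5} we see that a type outside our list forces equality, and we exclude it using the branch sextic. Section \ref{sec6} gives the examples.

\section{Primitive symplectic varieties and their fibrations}\label{sec2}

\begin{defin}
A normal projective variety $X$ is \emph{primitive symplectic} if $H^1(X,\ko_X)=0$ and $H^0(X_{\rm reg},\Omega^2)$ is spanned by a symplectic form $\sigma$ which extends holomorphically to a resolution. A \emph{Lagrangian fibration} is a surjective morphism $f\colon X\to B$ with connected fibers onto a normal variety with $0<\dim B<\dim X$. It has \emph{no multiple fibers in codimension one} if, for every prime divisor $Z\subset B$, the multiplicities of the components of $f^*Z$ have greatest common divisor one.
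\end{defin}

The group $H^2(X,\IQ)$ has a pure Hodge structure and a Beauville--Bogomolov form satisfying Fujiki's relation, and the local Torelli theorem holds for locally trivial deformations \cite{BL22}. The map $f$ is equidimensional, and a general fiber $F$ is an abelian variety contained in $X_{\rm reg}$ \cite{Schw20}.

Let $\ell$ be the pullback of an ample class on $B$. By Fujiki's relation and the Hodge index theorem on $F$, the kernel of $H^2(X,\IQ)\to H^2(F,\IQ)$ is $\ell^\perp$. So the image is spanned by a unique primitive polarization $\theta$. Its type is the \emph{polarization type} $\pol(f)$. For smooth $X$ this is the definition of \cite{Wie16}. In a locally trivial deformation of $f$, the fiber $F$ moves in a smooth family and $\theta$ is flat, so $\pol(f)$ is constant.

From now on $f\colon X\to\IP^2$ is as in Theorem \ref{main}. Let $T(X)\subset H^2(X,\IQ)$ be the transcendental Hodge structure and $t$ its dimension.

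\begin{prop}\label{reduce}
Without changing $\pol(f)$ or decreasing $b_2(X)$, we may assume the following.
\begin{enumerate}
\item The singular locus of $X$ is finite.
\item We have $t=b_2(X)-2\ge3$ and $\End_{\rm Hdg}T(X)=\IQ$.
\item The divisor $f^*Z$ is reduced and irreducible for every irreducible curve $Z\subset\IP^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Replace $X$ by a $\IQ$--factorial terminalization \cite{BCHM10}. This creates no multiple fibers, and (i) holds by \cite{Nam01}. The preimage of a general line $L$ is a smooth threefold. Its fibers over $L$ are not multiple, so each has a reduced component \cite[\S2.3]{Kim26}. Thus every fiber over $L$ contains a point where $f$ is a submersion. This property survives small deformations of $f$. Since every curve meets $L$, it implies that every $f^*Z$ has a reduced component.

The fibration deforms along the locally trivial deformations of $X$ on which $\ell$ stays of type $(1,1)$ \cite[Appendix A]{EFGMS25}, and the base remains $\IP^2$. Small locally trivial deformations stay $\IQ$--factorial \cite{BL22}. Take a very general one which preserves $\ell$ and an ample class. By local Torelli it has Picard number two and satisfies (ii).

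A component of $f^*Z$ is now $\IQ$--Cartier and trivial on $F$, so its class lies in $\IQ\ell$. It therefore has degree zero on all curves in fibers. As the fibers are connected, $f^*Z$ has only one component. This gives (iii).
\end{proof}

We assume (i)--(iii) until the end of section \ref{sec5}. Let $\Delta\subset\IP^2$ be the discriminant curve and $L$ a very general line. Put $\Lambda=H_1(F,\IZ)$ and $V=\Lambda\otimes\IQ$. We also regard $V$ as a variation of Hodge structure of weight one, using $\theta$. The monodromy group $\Gamma$ is generated by the local monodromies at the points of $L\cap\Delta$. We need two known facts.

\smallskip
\emph{Local monodromy.} The fibers over $L\cap\Delta$ are reduced. By the classification of singular fibers \cite{HO09}, \cite[Thm.~1.1]{Kim26}, they are of type I$_k$, II, III or IV. Hence each local monodromy $T$ is of one of two kinds; see the local computations in \cite[Lem.~2.3, 2.4]{FWZ26}.
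\begin{itemize}
\item $T$ is \emph{unipotent} and $\rk(T-1)=1$.
\item $T$ is \emph{elliptic}: it has order $r\in\{3,4,6\}$ and eigenvalues $1,1,e^{\pm2\pi i/r}$.
\end{itemize}
In particular $-1$ is never an eigenvalue. We put
\[
\rho=\sum_{L\cap\Delta}\rk(T-1).
\]

\emph{The Hodge bundle.} Extend the bundle of holomorphic one--forms on the fibers across the general points of $\Delta$ by the sections of Hodge norm $O(|u|^{-a})$ for some $a<1$, where $u$ is a local equation of $\Delta$. This extension $\IE$ is dual to $R^1f_*\ko_X$ \cite{Kol86}, which is $\Omega^1_{\IP^2}$ \cite{Mat05,Sch23}. So, away from a finite set,
\begin{equation}\label{hodge}
\IE\cong T_{\IP^2},\qquad\text{and}\qquad \IE|_L\cong\ko(2)\oplus\ko(1).
\end{equation}

Let $j\colon L\setminus\Delta\to L$ be the inclusion and $H=H^1(L,j_*V)$. This is a Hodge structure of weight two, and $H^{2,0}=H^0(L,\IE\otimes K_L)$ is one--dimensional \cite{Zuc79}.

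\begin{lem}\label{irred}
\begin{enumerate}
\item Restriction embeds $T(X)$ into $H$.
\item The representation $V$ is absolutely irreducible, and $\dim H=\rho-8$.
\item A very general fiber has Picard number one.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Classes in $T(X)$ vanish on $F$. So they restrict to $H^1(L\setminus\Delta,V)$, and land in its weight two part $H$. The form $\sigma$ has nonzero image and $T(X)$ is simple.

(ii) The representation $V_\IC$ is semisimple. It has no trivial summand, since $T_{\IP^2}$ has none. On any other irreducible summand some local monodromy acts nontrivially, and the shape of the local monodromies shows that this summand has multiplicity one. Hence all elements of $\End_\Gamma(V)$ are of Hodge type $(0,0)$.

Such an element $e$ acts on $\IE$, by a scalar $c$ because $T_{\IP^2}$ is simple. Then $e$ acts on $H$ and multiplies $\sigma$ by $c$. So it preserves $T(X)$, which gives $c\in\IQ$ and $e=c$. Thus $\End_\Gamma(V)=\IQ$. The formula for $\dim H$ is the Euler characteristic of $j_*V$.

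(iii) Suppose that the orthogonal complement of $\theta$ in the rational N\'eron--Severi group of a very general fiber has dimension $m\in\{1,2,3\}$. It is $\Gamma$--invariant. The eigenvalues of a local monodromy on $\wedge^2V$ are roots of unity different from $-1$. So $\Gamma$ acts on this complement with determinant one.

An orthogonal basis of the complement corresponds to invertible, traceless, Rosati symmetric endomorphisms $\varphi_1,\dots,\varphi_m$ which anticommute. Their product is $\Gamma$--invariant. It is traceless for $m=1$ and Rosati antisymmetric for $m=2,3$, so it is not a rational scalar. This contradicts (ii).
\end{proof}

\section{Paramodular forms and the discriminant}\label{sec3}

Let $M\subset V$ be any $\Gamma$--invariant lattice. Let $\theta_M$ be the positive multiple of $\theta$ which is integral and primitive on $M$, and let $(1,d(M))$ be its type. At a unipotent point of $L\cap\Delta$ we can write
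\begin{equation}\label{transv}
T-1=\pm\frac kl\,\theta_M(\cdot,\delta)\,\delta,
\end{equation}
where $\delta\in M$ is primitive and $\theta_M(M,\delta)=l\IZ$. We call $l>0$ the \emph{level} of the point; it divides $d(M)$. The number $k=k(M)$ is the largest integer dividing $T-1$ in $\End(M)$. Set
\[
\varepsilon(M)=\sum_{\text{unipotent points}}k(M)+2\cdot\#\{\text{elliptic points}\}\ \ge\ \rho .
\]
At an elliptic point, a generator of $\det\IE$ has Hodge norm of order $|u|^{-\alpha}$ with $\alpha\in\{1/r,(r-1)/r\}$. We call $\alpha$ the \emph{exponent} of the point.

Let $\eta$ be Dedekind's function, $\vartheta$ the odd Jacobi theta function, and $\vartheta_a(\tau,z)=\vartheta(\tau,az)$. For $a,b\ge1$ the \emph{theta quark} $\vartheta_a\vartheta_b\vartheta_{a+b}/\eta$ has weight one and index $a^2+ab+b^2$.

\begin{theo}[{\cite[Thm.~8.2, 8.3]{GPY15}, see also \cite{GSZ19}}]\label{gpy}
Let $\phi$ be one of the following Jacobi forms of index $d$.
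\begin{enumerate}
\item $\eta^{24-3m}\vartheta_{a_1}\cdots\vartheta_{a_m}$ with $1\le m\le8$, $a_i\ge1$ and $\sum a_i^2=2d$. It has weight $12-m$. It is a cusp form if $m<8$, or if the $a_i$ include both $1$ and an even number.
\item A product of three theta quarks. It has weight $3$. It is a cusp form if one of the quarks has index prime to $3$.
\end{enumerate}
Then the Gritsenko lift $\Phi$ of $\phi$ is a Borcherds product. It is a nonzero modular form of the same weight, with trivial character, for the paramodular group of level $d$. It is a cusp form if $\phi$ is.
\end{theo}

Being a Borcherds product, $\Phi$ vanishes only along Humbert surfaces, that is, at abelian surfaces of Picard number at least two. Moreover $\phi$ is divisible by $e^{2\pi i\tau}$ and the lift is symmetric. So, even if it is not a cusp form, $\Phi$ vanishes at the two standard one--dimensional boundary components. These correspond to the primitive vectors of level $1$ and of level $d$.

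\begin{prop}\label{upper}
Let $M$ be an invariant lattice and $\Phi$ a form of level $d(M)$ and weight $\kappa$ as in Theorem \ref{gpy}.
\begin{enumerate}
\item The sum of $k(M)$ over the unipotent points of level $1$ or $d(M)$ is at most $3\kappa$.
\item If $\Phi$ is a cusp form, then $\varepsilon(M)\le3\kappa$. In case of equality every elliptic point has exponent $1/r$.
\end{enumerate}
\end{prop}

\begin{proof}
Pull $\Phi$ back to a section of $(\det\IE)^\kappa$ on $L\setminus\Delta$. It is nonzero by Lemma \ref{irred} (iii). The bundle has degree $3\kappa$ on $L$ by \eqref{hodge}. It remains to estimate the order of the section at the points of $L\cap\Delta$.

At a unipotent point the normalized differentials form a frame of $\IE$. The Fourier--Jacobi parameter of the boundary component of $\delta$ pulls back to $u^k$ times a unit. So the order is nonnegative, and it is at least $k$ if $\Phi$ vanishes at this boundary component.

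At an elliptic point write $V=V_1\oplus V_2$ with $V_1=\operatorname{im}(T-1)$ and $V_2=\ker(T-1)$. Let $\left(\begin{smallmatrix}\tau_1&z\\z&\tau_2\end{smallmatrix}\right)$ be the period matrix in a rational symplectic basis adapted to this splitting. It is holomorphic in $u^{1/r}$. Its value at $u=0$ is fixed by $T$, so $z=O(u^{1/r})$. If $\Phi$ vanishes to order $m\ge0$ along $\{z=0\}$, our section therefore has order at least
\begin{equation}\label{ord}
\kappa\alpha+\frac mr\ \ge\ \frac{\kappa+m}{r}.
\end{equation}
This is positive, which proves (i).

Put $M_1=M\cap V_1$. The projection of $M$ to $V_1$ lies in $(T-1)^{-1}M_1$. The group $(T-1)^{-1}M_1/M_1$ is cyclic of order $g=1,2,3$ for $r=6,4,3$ respectively. Hence a conjugate of $\Gamma_1(g)$ in $\mathrm{SL}(M_1)$, extended by the identity on $V_2$, preserves $M$. If $\Phi$ is a cusp form, then the coefficient of $z^m$ in $\Phi$ is, for general $\tau_2$, a nonzero cusp form in $\tau_1$ of weight $\kappa+m$ for this group. The least weights of cusp forms for $\Gamma_1(1),\Gamma_1(2),\Gamma_1(3)$ are $12,8,6$. So $\kappa+m\ge2r$. By \eqref{ord} the order is at least $2$, and it is larger than $2$ if $\alpha>1/r$.
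\end{proof}

Define $\kappa(d)$ by the following table, and put $\kappa(d)=4$ for all other $d$.
\[
\begin{array}{c|ccccccccc}
d&1&2&3&4&5&6&8&9&12\\\hline
\kappa(d)&10&8&6&7&5&6&5&5&5
\end{array}
\]

\begin{cor}\label{bound}
Let $M$ be an invariant lattice.
\begin{enumerate}
\item We have $\varepsilon(M)\le3\kappa(d(M))$. In case of equality all elliptic points have exponent $1/r$.
\item If $d(M)>16$ is a power of $2$, $3$, $7$ or $19$, then $\varepsilon(M)\le9$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) For the values in the table take, in this order, the tuples $(a_i)$
\[
(1^2),\ (1^4),\ (1^6),\ (1^4,2),\ (1^6,2),\ (1^4,2^2),\ (1^4,2^3),\ (1^5,2,3),\ (1^3,2^3,3),
\]
where exponents denote repetition. The only positive even numbers which are not sums of five positive squares are $2,4,6,10,12,18$ \cite[Ch.~6]{Gro85}. So for every other $d$ we can write $2d=1+1+4+a_4^2+\dots+a_8^2$.

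(ii) The pairs $(a,b)=(1,1)$, $(1,2)$, $(2,2)$, $(1,3)$, $(1,4)$, $(3,3)$, $(3,4)$, $(4,4)$, $(7,13)$, $(2,17)$ give quarks of index $3,7,12,13,21,27,37,48,309,327$. We have
\begin{gather*}
19=3+3+13,\quad 27=7+7+13,\quad 32=7+12+13,\quad 49=7+21+21,\\
64=3+13+48,\quad 81=7+37+37,\quad 343=7+27+309,\quad 361=7+27+327.
\end{gather*}
So there are cuspidal products of three quarks of these eight indices. The substitution $z\mapsto mz$ multiplies the index by $m^2$ and gives all remaining cases.
\end{proof}

\section{Double planes}\label{sec4}

A point $b\in\IP^2$ defines a line in the dual plane $\check\IP^2$. If $D\subset\check\IP^2$ is a reduced curve of even degree, let $C_b$ be the double cover of this line branched at its intersection with $D$.

\begin{prop}\label{lower}
We have $\rho\ge t+9$. If equality holds, there is a sextic $D\subset\check\IP^2$ with simple singularities such that $V\cong H_1(C_b,\IQ)$ as variations of Hodge structure.
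\end{prop}

\begin{proof}
We use Brylinski's theorem \cite[\S5]{Bry86}: the Radon transform and its counterpart in the opposite direction induce mutually inverse equivalences between perverse sheaves on $\IP^2$ and on $\check\IP^2$, modulo constant sheaves. By the decomposition theorem, the transform of the intersection complex of $V$ is the sum of a simple nonconstant perverse sheaf $P$ and shifted constant sheaves. Let $N$ be the generic rank of $P$. As $L$ varies, $H$ is the sum of a constant local system and the generic local system of $P$. The constant part contains $T(X)$. Hence
\[
\rho-8=\dim H\ge t+N .
\]

Suppose that $N=0$. Since $V$ has full support, $P$ comes from a local system $\mathcal L$ on an open part of an irreducible curve $Z$. Up to a constant summand, $V_b$ is then the sum of the stalks of $\mathcal L$ at the points of $Z$ on the line $b$. If $Z$ is not a line, the monodromy around its dual curve exchanges two of these stalks. It then has the eigenvalue $-1$, which is impossible. If $Z$ is a line, $V$ is pulled back from $\IP^1$ by the projection from a point $x$. The period map is constant on the general fiber $\IC$ of this projection. So $\IE$ is pulled back from $\IP^1$ and splits, contrary to \eqref{hodge}. Thus $N\ge1$.

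Now assume $\rho=t+9$, so that $N=1$. The generic local system of $P$ preserves a lattice. It is therefore the sign character of a double cover branched along a reduced curve $D$. Let $S$ be an equivariant resolution of this cover, $\iota$ its involution, $q$ its irregularity and $C$ the pullback of a general line. Radon inversion gives
\[
H^1(C_b,\IQ)\cong V\oplus H^1(S,\IQ).
\]
Since $V$ is absolutely irreducible, this respects the Hodge structures. So $C$ has genus $2+q$, and $C^2=2$, $K_S\cdot C=2q$. The pencil of curves $C_b$ with $b\in L$ has Hodge bundle $\IE|_L\oplus\ko_L^q$, which gives $p_g(S)=1$. Then $\chi(\ko_S)=2-q\ge0$.

Suppose that $q\in\{1,2\}$. The involution acts by $-1$ on all holomorphic one--forms and two--forms. So wedge products of one--forms vanish, and the Albanese map is a fibration over a curve $E$ of genus $q$, on which $\iota$ acts nontrivially. Its general fiber $G$ thus maps birationally onto a plane curve of degree $C\cdot G$. Since $p_g>0$, the genus $\gamma$ of $G$ is positive, and so $C\cdot G\ge3$. Let $K$ be the pullback of the canonical class of the relatively minimal model over $E$. Then $K\cdot C\le2q$. We distinguish three cases.
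\begin{itemize}
\item If $q=2$, then $K-2G$ is nef, so $K\cdot C\ge6$.
\item If $q=\gamma=1$, then $\chi(\ko_S)=1$. By the canonical bundle formula $K-G$ is nef, so $K\cdot C\ge3$.
\item If $q=1$ and $\gamma\ge2$, then $K^2\ge4-4/\gamma\ge2$ by the slope inequality \cite{Xia87}. The Hodge index theorem gives $2K^2\le(K\cdot C)^2\le4$. So $\gamma=2$ and $K\equiv C$, whence $C\cdot G=2$.
\end{itemize}
Each case is contradictory, so $q=0$ and $D$ is a sextic. Its singularities are simple because $p_g(S)=1$.
\end{proof}

\begin{cor}\label{sextic}
Assume that $t+9\ge3\kappa(d)$. Then $\rho=t+9=3\kappa(d)$, and $V\cong H_1(C_b,\IQ)$ for a sextic $D$ with singularities $A_{n_1-1},\dots,A_{n_s-1}$, where
\[
\textstyle\sum(n_i-1)=30-\rho .
\]
All points of $L\cap\Delta$ are unipotent with $k(\Lambda)=1$.
\end{cor}

\begin{proof}
We have $t+9\le\rho\le\varepsilon(\Lambda)\le3\kappa(d)$, so equality holds throughout and Proposition \ref{lower} applies. The curve $\Delta$ consists of the duals of the nonlinear components of $D$ and the lines dual to its singular points.

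A singularity $D_m$ would give a local monodromy with eigenvalue $-1$. Near $E_6$, $E_7$, $E_8$ the curves $C_b$ degenerate like $y^2=x^3+u^4$, $y^2=x^3+xu^3$, $y^2=x^3+u^5$. These give elliptic points of exponent $2/3$, $3/4$, $5/6$, which Corollary \ref{bound} (i) excludes. So only singularities of type $A$ occur, and all points are unipotent.

If $c$ is the total degree of the dual curves, then $\rho=c+s$. The discriminant of the binary sextics along a pencil has degree $30=c+\sum n_i$.
\end{proof}

In this situation put $\Lambda_0=H_1(C_b,\IZ)\subset V$, with intersection form $\theta_0$. Assign $n=1$ to the points of $L\cap\Delta$ on the dual curves, and $n=n_i$ to the point given by the $i$--th singularity. Each local monodromy is the $n$--th power of a Dehn twist:
\begin{equation}\label{dehn}
T-1=\pm n\,\theta_0(\cdot,\delta_0)\,\delta_0 .
\end{equation}
Here $\delta_0\in\Lambda_0$ is the primitive cycle over an arc joining two colliding branch points.

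Recall that $\Lambda_0/2\Lambda_0$ is the space of even subsets of the six branch points modulo complements, and that $\theta_0$ modulo $2$ is the parity of the intersection. The group $\Gamma$ permutes the branch points. It acts through the product of the full symmetric groups of the points on the individual components of $D$.

\begin{lem}\label{even}
In the situation of Corollary \ref{sextic}, suppose that $d$ is even. Then $8$ or $9$ is the sum of the numbers $n_i/2$ over some set of indices with $n_i$ even.
\end{lem}

\begin{proof}
If $D$ has a component of degree at least five, then $\Gamma$ acts irreducibly on $\Lambda_0/2\Lambda_0$. Every invariant lattice is then a multiple of $\Lambda_0$ at the prime $2$, and $d$ is odd. So $D$ is a union of two curves of degrees $2,4$ or $3,3$. They meet at singular points with $n_i$ even, with multiplicity $n_i/2$.
\end{proof}

\section{Polarization types of fibered fourfolds}\label{sec5}

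\begin{theo}\label{principal}
If $b_2(X)\ge17$, then $d=1$.
\end{theo}

\begin{proof}
Suppose that $d>1$. Then $24\le t+9\le3\kappa(d)$, so $d=2$ and $\rho=24$. Corollary \ref{sextic} gives a sextic with $\sum(n_i-1)=6$. But Lemma \ref{even} implies $\sum(n_i-1)\ge8$.
\end{proof}

\begin{theo}\label{list}
We have $d\le9$ or $d=12$.
\end{theo}

Assume the contrary for the rest of this section. Then $\kappa(d)=4$, and Corollary \ref{sextic} applies because $t\ge3$. So $L\cap\Delta$ consists of twelve unipotent points, all with $k(\Lambda)=1$, and
\begin{equation}\label{milnor}
\textstyle\sum(n_i-1)=18 .
\end{equation}

\begin{lem}\label{primes}
We have $d=16$, and all $n_i$ are powers of $2$.
\end{lem}

\begin{proof}
For a prime $p$ dividing $d$, let $d_p$ be the $p$--part of $d$. Let $n_i'$ be the prime--to--$p$ part of $n_i$ and put $\nu_p=\sum(n_i'-1)$. Let $M_p$ be the invariant lattice which agrees with $\Lambda$ at $p$ and with $\Lambda_0$ at all other primes. Then $d(M_p)=d_p$, and $\varepsilon(M_p)=12+\nu_p$ by \eqref{dehn}. Corollary \ref{bound} (i) gives
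\[
\nu_p\le
\begin{cases}
12,\ 6,\ 9&\text{for }d_p=2,\ 3,\ 4\text{ respectively},\\
3&\text{for }d_p=5,\ 8,\ 9,\\
0&\text{otherwise.}
\end{cases}
\]
Suppose first that some $d_p$ is not among $2,3,4,5,8,9$. Then all $n_i$ are powers of $p$. By \eqref{milnor}, $p-1$ divides $18$, so $p\in\{2,3,7,19\}$. Any other prime $p'$ dividing $d$ would have $\nu_{p'}=18$, so $d$ is a power of $p$. Since $\rho=12$, Corollary \ref{bound} (ii) leaves only $d=16$.

Otherwise $d$ divides $360$. By our assumption, $d$ is then divisible by $10$, $15$, $24$ or $18$. We exclude these cases.

\emph{$d$ is divisible by $10$ or $15$.} We have $\nu_5\le3$ and $\nu_5\equiv18\bmod4$, so $\nu_5=2$. Thus the $n_i$ different from $5$ are either a single number in $\{3,15\}$ or two numbers in $\{2,10\}$. In both cases $\nu_3\ge8$, so $3\nmid d$. Neither $8$ nor $9$ is a sum of at most two numbers from $\{1,5\}$, so $d$ is odd by Lemma \ref{even}.

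\emph{$d$ is divisible by $24$.} The number $\nu_2\le3$ is even. So at most one $n_i$ is not a power of $2$, and it lies in $\{3,6,12\}$. Then $\nu_3\ge10$, which is too large.

\emph{$d$ is divisible by $18$.} The number $\nu_3\le3$ is even. So at most two $n_i$ are even, and each of them is twice a power of $3$. By Lemma \ref{even} one of them is $18$. Hence the singularities are $A_{17}+A_1$, and $n$ has even $3$--adic valuation at all twelve points.

Consider $M=M_3$, of type $(1,9)$. All $k(M)$ are prime to $3$. Comparing \eqref{transv} with \eqref{dehn}, we see that the $3$--adic valuations of the twelve levels have the same parity. If all levels are $1$ or $9$, then Proposition \ref{upper} (i), applied to the cube of the quark of index $3$, gives $12\le9$.

So all levels are $3$. Write $M=U\oplus W$, where $\theta_M$ is unimodular on $U$ and is nine times a unimodular form on $W$. The lattice $M'=M+3M^\vee=U\oplus\frac13W$ is invariant and principally polarized. It contains $\delta/3$ for each of the twelve vanishing cycles $\delta$. So every $k(M')$ is divisible by $3$, and $\varepsilon(M')\ge36>30$.
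\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
It remains to exclude $d=16$. Write $\Lambda=U\oplus W$, where $\theta$ is unimodular on $U$ and is sixteen times a unimodular form on $W$. To each of the twelve points attach the numbers $\lambda$, $v$, $h$ defined by
\[
l=2^\lambda,\qquad n=2^v,\qquad h=\lambda+v .
\]
Then $0\le\lambda\le4$ and $\delta\in2^\lambda U\oplus W$. Replacing $\Lambda$ by $\Lambda^\vee$, with the form $16\theta$, preserves $k=1$ and replaces $\lambda$ by $4-\lambda$. We call this \emph{duality}.

\smallskip
\emph{Step 1: two constraints on the levels.} Let $B_j$ be the number of points with $\min(\lambda,4-\lambda)=j$. The invariant lattice $\Lambda+8\Lambda^\vee=U\oplus\frac12W$ has type $(1,4)$. In it, the points counted by $B_0$ and $B_1$ have level $1$ or $4$, with $k=1$ and $k=2$ respectively. Proposition \ref{upper} (i), applied to $\vartheta_1^8$, gives $B_0+2B_1\le12$. In the principally polarized lattice $U\oplus\frac14W$, the points counted by $B_j$ have $k=2^j$, so $B_0+2B_1+4B_2\le30$. Together with $B_0+B_1+B_2=12$, this yields
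\begin{equation}\label{b1}
B_1\le4 .
\end{equation}
Next, a local monodromy acts on the three nonzero elements of $\Lambda^\vee/(\Lambda+2\Lambda^\vee)$ by a transposition if $\lambda=4$, and trivially otherwise. The product of all local monodromies is trivial. Hence
\begin{equation}\label{parity}
\text{the number of points with $\lambda=4$ is even.}
\end{equation}

\emph{Step 2: edges and trees.} Each $\Gamma$--translate of a cycle $\delta_0$ inherits the numbers $\lambda,v,h$. Modulo $2$ it is a pair of branch points, which we call an \emph{edge}. A nonlinear component of $D$ provides \emph{tangent edges}, with $v=0$, between any two of its branch points. A singular point where two components meet provides edges from any branch point of one to any branch point of the other. The contact order there is $2^{v-1}$. Two edges are \emph{adjacent} if they have exactly one vertex in common, that is, if their $\theta_0$--pairing is odd.

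Write $\theta=c\,\theta_0$ and $\delta=x\delta_0$ with $c,x\in\IQ$. Then $cx^2=ln$ by \eqref{transv} and \eqref{dehn}. So all $h$ have the same parity, and with the $2$--adic valuation $v_2$ we have
\[
v_2\,\theta(\delta,\delta')=\tfrac12(h+h')+v_2\,\theta_0(\delta_0,\delta_0').
\]
The left side is at least $\min(\lambda+\lambda',4)$. Therefore
\begin{equation}\label{adj}
h+h'\le2(v+v')\quad\text{or}\quad h+h'\ge8\qquad\text{for adjacent edges.}
\end{equation}
Four edges which form a tree on five vertices are a basis of $\Lambda_0/2\Lambda_0$. The Pfaffian of $\theta$ on the corresponding vectors $\delta$ has valuation $\frac12\sum h$. It equals $16$ times the index of their span in $\Lambda$. So
\begin{equation}\label{tree}
\textstyle\sum h\ge8\qquad\text{for every such tree.}
\end{equation}

\emph{Step 3: $D$ has no component of degree $e\ge3$.} Such a component has adjacent tangent edges. By \eqref{adj} they have $\lambda\in\{0,4\}$, and by duality we may assume $\lambda=h=0$. Any edge adjacent to one of them then has $h\le2v$. Indeed, this follows from \eqref{adj}, since $h\ge8$ forces $v\ge4\ge\lambda$.

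If $e\ge5$, there is a tree with $\sum h=0$.

If $e=3$, the cubic meets every other component of odd degree in some point with $v=1$, and a conic in some point with $v\le2$. Two tangent edges and two edges from such points give a tree with $\sum h\le6$.

If $e=4$, take three tangent edges and one edge to the residual curve. By \eqref{tree}, every intersection with the residual curve has $v\ge4$. So the residual curve is an irreducible conic, which meets the quartic in a single point $A_{15}$, and this point has $\lambda=4$. By \eqref{milnor} the other singular points, which lie on the quartic, have $v\le2$ and so $\lambda\le2$. The dual of the conic contributes two points of equal level. Thus the number of points with $\lambda=4$ is odd, contrary to \eqref{parity}.

\smallskip
\emph{Step 4: $D$ is not a union of lines and conics.} In this case no two tangent edges are adjacent, so all pairings $\theta(\delta,\delta')$ are even. As $\theta$ is primitive, the span of a tree has even index in $\Lambda$. So \eqref{tree} improves to $\sum h\ge10$.

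Six lines have only nodes and violate \eqref{milnor}. So there are $\gamma\in\{1,2,3\}$ conics and $12-2\gamma$ singular points, each of type $A_1$, $A_3$ or $A_7$. By \eqref{milnor}, the numbers of points of these three types are
\[
\begin{array}{ll}
\gamma=1:&(6,4,0),\\
\gamma=2:&(3,5,0),\ (5,2,1),\\
\gamma=3:&(0,6,0),\ (2,3,1),\ (4,0,2).
\end{array}
\]
Since all $h$ have the same parity, $B_1$ is either the number of points with $v$ odd or the number with $v$ even. By \eqref{b1} only $(3,5,0)$, $(2,3,1)$ and $(0,6,0)$ remain, and all $h$ are even.

In the first two cases some node lies on a conic $Q_1$. By \eqref{adj} and duality we may assume that $Q_1$ has $h=0$ and that the node has $h=2$. Suppose that the node lies on a second conic $Q_2$. Then $Q_2$ has $h=0$ by \eqref{adj}. One of $Q_1,Q_2$ meets a third component in a point with $v\le2$, which has $h\le4$. This gives a tree with $\sum h\le6$. Suppose instead that the node lies on a line, so that we are in the case $(3,5,0)$. By \eqref{adj}, the intersection of the two lines has $h\le2$, and an intersection of the two conics has $h\le4$. This gives a tree with $\sum h\le8$.

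In the case $(0,6,0)$ we have three conics $Q_1,Q_2,Q_3$, any two of which are bitangent. All $\lambda$ are even. By \eqref{adj}, the values of $\lambda$ of a conic and of a singular point on it never add up to $4$. Take the tangent edges of $Q_1,Q_2$ and edges from two singular points lying on different pairs of conics. These edges can be chosen to form a tree, with $\sum v=4$. The bound $\sum h\ge10$ and its dual give
\[
\textstyle6\le\sum\lambda\le10 .
\]
Up to duality and renumbering, $(\lambda(Q_1),\lambda(Q_2))$ is $(0,0)$, $(0,2)$ or $(2,2)$. In the first two cases, points on $Q_1\cap Q_2$ and $Q_1\cap Q_3$ give $\sum\lambda\le4$. In the last case all singular points have $\lambda\in\{0,4\}$. Two of them, on different pairs of conics, have the same value, and $\sum\lambda$ is $4$ or $12$. This contradiction finishes the proof.
\end{proof}

\section{Examples}\label{sec6}

All examples are quotients of K3$^{[2]}$--type fibrations by translations. Let $Y\to\IP^2$ be such a fibration with a rational section, and let $G$ be a finite group of rational sections. Then $G$ acts birationally on $Y$ over $\IP^2$ and preserves the symplectic form. If $A$ is ample, the relative ample model $Y'$ of $\sum_{g\in G}g^*A$ exists \cite{BCHM10}. It is crepant birational to $Y$, and $G$ acts on it biregularly.

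Let $X$ be a $\IQ$--factorial terminalization of $Y'/G$. It is a primitive symplectic fourfold, and its fibration $f\colon X\to\IP^2$ has a rational section. The preimage of a general line is smooth, so there are no multiple fibers in codimension one. The general fiber is $F/G$, where $F$ is a general fiber of $Y$. Its polarization is proportional to the principal polarization $\theta_0$ of $F$. We will use two computations, both immediate in a symplectic basis of $H_1(F,\IZ)$.
\begin{itemize}
\item If $G\cong\IZ/m$, then $\pol(f)=(1,m)$.
\item If $G\cong(\IZ/p)^2$ with $p$ prime and nondegenerate Weil pairing, then $\pol(f)=(1,p^2)$.
\end{itemize}
For a general $G$, the primes can be treated separately.

\begin{exam}\label{ex1}
Let $G$ be $\IZ/m$ with $1\le m\le8$, or $(\IZ/3)^2$. There is a projective elliptic K3 surface $S$ with a group of sections $G$, and $H^2(S,\IQ)^G$ has dimension at least four; see \cite{GS09}. Let $G$ act on $Y=S^{[2]}\to\IP^2$. Then $b_2(X)\ge5$.

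The general fiber of $Y$ is a product of two elliptic curves, in which $G$ is embedded diagonally. For $G=\IZ/m$ we get the type $(1,m)$. For $G=(\IZ/3)^2$ the Weil pairing on the diagonal is the square of that of one factor. It is nondegenerate, and we get $(1,9)$. For $G=\IZ/2$ the variety $X$ is a Nikulin orbifold, with $b_2(X)=16$ \cite{Men15}.
\end{exam}

\begin{exam}\label{ex2}
Put $a=\mu(x+y+z)$ with $\mu\in\IC$ very general. Let $S$ be the K3 surface resolving the double plane
\[
w^2=4xyz\,(xyz+a^3)=(2xyz+a^3)^2-a^6 .
\]
The branch sextic consists of a smooth cubic and three flex tangents, and has singularities $3A_5+3A_1$. Let $Y\to\IP^2$ be the Beauville--Mukai system whose general fiber is the Jacobian of the preimage $C_b$ of a line.

The three lines mark three Weierstrass points on $C_b$. Their differences generate a group $(\IZ/2)^2$ with nondegenerate Weil pairing. The two points $P_\pm$ of $C_b$ over $a=0$ are distinguished by $w=\pm2xyz$. The function $(2xyz+a^3-w)/a^3$ has divisor $3P_+-3P_-$, so $P_+-P_-$ is a section of order three. With $G=(\IZ/2)^2\times\IZ/3$ we get the type $(1,12)$.

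The modulus of the cubic varies with $\mu$. There are only countably many K3 surfaces of Picard number $20$, each with countably many double plane models. Hence $\dim T(X)=\dim T(S)\ge3$, and $b_2(X)\ge5$.
\end{exam}

Examples \ref{ex1} and \ref{ex2} give the last part of Theorem \ref{main}.

\begin{theo}\label{exist}
For every $d\in\{1,\dots,9,12\}$ there is a fibration as in Theorem \ref{main} with $\pol(f)=(1,d)$. For $d=2$ there is one with $b_2(X)=16$. \qed
\end{theo}

\end{document}
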